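\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\OP}{\mathbb{OP}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\can}{\mathrm{can}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\title[Symplectic fillings of unit cotangent bundles]{Symplectic fillings of unit cotangent bundles of spheres and projective spaces}
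\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every symplectically aspherical filling of the unit cotangent bundle of a sphere is diffeomorphic to the disk cotangent bundle. This was known for $S^2$ and for odd-dimensional spheres. Asphericity can be relaxed to a sharp lower bound on the areas of spheres in the filling. We also determine the fundamental group and cohomology ring of such fillings for the other simply connected compact rank one symmetric spaces. The applications concern real projective spaces, symplectic cobordisms and symplectic hyperplane sections.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the extent to which a unit cotangent bundle determines the topology of its symplectic fillings. All fillings are \emph{strong}. Thus a filling of a cooriented contact manifold $(Y,\xi)$ is a compact connected symplectic manifold $(W,\omega)$ with boundary $Y$, near which $\omega$ has a primitive that restricts to a contact form for $\xi$ and has outward pointing Liouville vector field. The filling is \emph{symplectically aspherical} if $[\omega]$ vanishes on $\pi_2(W)$.

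By the theorem of Eliashberg--Floer--McDuff \cite{McD91}, an aspherical filling of the standard contact sphere is diffeomorphic to a ball. Barth--Geiges--Zehmisch \cite{BGZ} extended this to simply connected boundaries of subcritical Stein manifolds. The unit cotangent bundle $(ST^*B,\xi_{\can})$ of a closed manifold $B$ lies outside that class, and one asks whether its aspherical fillings are all diffeomorphic to the disk bundle $DT^*B$. The answer is yes for $S^2$ by McDuff \cite{McD90}, and for tori by Bowden--Gironella--Moreno \cite{BGM} and Geiges--Kwon--Zehmisch \cite{GKZ}. Zhou \cite{Zh} recently treated Liouville fillings for $B=\RP^n$, $n\geq3$. He obtained the diffeomorphism type for odd $n$, and for even $n$ when the filling is Weinstein.

For odd-dimensional spheres, Kwon--Zehmisch \cite{KZ} proved uniqueness under an additional hypothesis. That hypothesis was removed by Bimmermann--Stratmann--Zehmisch \cite{BSZ} and by Kwon--Oba \cite{KO}. All three papers start from the Lagrangian embedding of $S^{2d+1}$ into $\C^{d+1}\times\CP^d$ found in \cite{ALP}. There is no such embedding in even dimensions, where a Lagrangian sphere has nonzero self-intersection number and cannot be displaced. For even-dimensional spheres of dimension at least $4$, the only result known to us is the simple connectivity of aspherical fillings, announced in \cite{KO}.

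Our main theorem covers all dimensions under a weaker assumption. Let $B$ be a compact rank one symmetric space, scaled so that its prime closed geodesics have length $1$, and let $\alpha$ be the canonical contact form on $ST^*B$. We say that a filling \emph{has no small spheres} if the primitive above restricts to $\alpha$ and
\[
 [\omega](\pi_2(W))\cap(0,1)=\emptyset .
\]
An aspherical filling acquires this property once a collar is attached and $\omega$ is rescaled.

\begin{theorem}\label{thm:spheres}
Let $n\geq3$, and let $(W,\omega)$ be a filling of $(ST^*S^n,\xi_{\can})$ which is symplectically aspherical or has no small spheres. Then $W$ is diffeomorphic to $DT^*S^n$.

If $n\notin\{15,31,63\}$, then moreover the identity of $ST^*S^n$ extends to a diffeomorphism $W\to DT^*S^n\,\#\,\Theta$ for some homotopy $2n$-sphere $\Theta$.
\end{theorem}

Together with McDuff's result, this settles the question for all spheres of dimension at least $2$. The area bound is optimal. Indeed, $DT^*S^n$ contains a symplectic ball of any capacity $\lambda<1$ (see e.g.\ \cite{BC}), and blowing it up gives a different filling, with $[\omega](\pi_2)=\lambda\Z$.

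The method also applies to the remaining simply connected compact rank one symmetric spaces.

\begin{theorem}\label{thm:proj}
Let $B$ be $\CP^m$ or $\HP^m$ with $m\geq2$, or the Cayley plane $\OP^2$. Let $(W,\omega)$ be a filling of $(ST^*B,\xi_{\can})$ which is symplectically aspherical or has no small spheres.
\begin{enumerate}
\item $W$ is simply connected, and $H^*(W;\Z)\cong H^*(B;\Z)$ as graded rings.
\item If $B=\CP^m$, then $W$ is diffeomorphic to a disk bundle over $B$. If $m$ is odd or $m=2$, it is diffeomorphic to $DT^*B$.
\end{enumerate}
\end{theorem}

We do not determine the diffeomorphism type for $\HP^m$, for $\OP^2$, or for $\CP^m$ with $m\geq4$ even. We make no claim about uniqueness up to symplectomorphism.

Both theorems are proved in Section~\ref{sec:top}, using the moduli space constructed in Section~\ref{sec:moduli}. We close up $W$ by a divisor and study the universal family of holomorphic spheres that meet the divisor once. This set-up and the degree argument for $\pi_1$ follow \cite{McD91,GN,KO}. The earlier proofs go on to show that the homology of the boundary surjects onto that of the filling, which is false for $DT^*B$ when $\chi(B)\neq0$. We compute the intersection form of $W$ instead. For spheres, the product $(x,y)(z,w)$ of two intersection numbers turns out to be an integral over the moduli space that is graded symmetric in all four classes. Hence the form has rank at most one over every field. The identities behind this are degree-one cases of the associativity and recursion relations of Gromov--Witten theory, and the formula \eqref{eq:three} is modelled on Beauville's \cite{Be} for complete intersections. We derive them directly from the Leray--Hirsch theorem. Zhou \cite{Zh} also recognizes fillings from counts of lines, by means of Rabinowitz Floer homology.

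Section~\ref{sec:app} contains three applications. We remove the Weinstein hypothesis from Zhou's theorem on $\RP^n$. We extend the non-existence result of \cite{KO} for exact cobordisms to all dimensions $2n\geq6$. Finally, we generalize the recognition of the quadric threefold in \cite{KO} to higher-dimensional quadrics.

\section{Moduli spaces of holomorphic spheres}\label{sec:moduli}

In Sections~\ref{sec:moduli} and~\ref{sec:top}, $B$ is one of the manifolds in Theorems~\ref{thm:spheres} and~\ref{thm:proj}, and $(W,\omega)$ is a filling of $Y=ST^*B$ with no small spheres. Note that $Y$ is simply connected. We write $n=\dim B=km$, where $H^*(B)$ is generated by a class of degree $k$. For the sphere, $(k,m)=(n,1)$. Coefficients are in $\Z$ unless stated otherwise.

\subsection{The closed manifold associated with a filling}

The Reeb flow of $\alpha$ is a free circle action on $Y$. Collapsing its orbits in $\partial W$ (symplectic cutting) gives a closed symplectic $2n$-manifold $(X,\Omega)$. It contains $\Sigma=Y/S^1$ as a symplectic submanifold, and $X\setminus\Sigma=\Int W$.

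For the standard filling $W_0=DT^*B$, the result is a homogeneous K\"ahler manifold $(X_0,J_0)$, and $\Sigma$ is a hyperplane section in its minimal projective embedding:
\[
\begin{array}{c|c|c|c}
B&k&X_0&\Sigma\\ \hline
S^n&n&\text{the quadric }Q^n&Q^{n-1}\\
\CP^m&2&\CP^m\times\CP^m&\text{the incidence variety}\\
\HP^m&4&\mathrm{Gr}_2(\C^{2m+2})&\text{the isotropic planes}\\
\OP^2&8&E_6/P_1&F_4/P_4
\end{array}
\]
See \cite{Ak,Au,PW}. (The isometries of $B$ act on $X_0$ with cohomogeneity one, and the singular orbits are $\Sigma$ and a Lagrangian copy of $B$. The Liouville flow of $X_0\setminus\Sigma$ provides the identification.) Lines in $X_0$ have area $1$ and first Chern number
\[
 d=(n+k)/2\geq3 .
\]
The manifold $\Sigma$ is simply connected, and its cohomology is torsion-free and lies in even degrees.

The Liouville collars of $W$ and $W_0$ agree, so $X$ and $X_0$ share a tubular neighborhood of $\Sigma$. Fix a smaller open tubular neighborhood $N$ whose closure lies in it. Let $i\colon\Sigma\to X$ be the inclusion and $i_*\colon H^j(\Sigma)\to H^{j+2}(X)$ the Gysin map. Put $H=i_*1$ and $h=i^*H=[\Omega|_\Sigma]$, and let $\pt\in H^{2n}(X)$ be the class of a point. The image of $i_*$ is the kernel of the restriction $H^*(X)\to H^*(W)$.

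\subsection{The moduli space and its compactness}

Let $J$ be an $\Omega$-tame almost complex structure on $X$ equal to $J_0$ on $\overline N$. Let $\widetilde\M$ be the space of $J$-holomorphic spheres $u\colon\CP^1\to X$ with
\[
 H([u])=1,\qquad \Omega([u])=1,\qquad c_1([u])=d .
\]
Such spheres are simple, so $G=\mathrm{PSL}_2(\C)$ acts freely and properly on $\widetilde\M$. Set
\[
 \M=\widetilde\M/G,\qquad \U=(\widetilde\M\times\CP^1)/G ,
\]
with projection $\f\colon\U\to\M$ and evaluation map $\ev\colon\U\to X$. By positivity of intersections, a sphere in $\M$ either lies in $\Sigma$ or meets it in exactly one point of the domain.

\begin{lemma}
For generic $J$, the space $\M$ is a closed oriented manifold of dimension $2n+2d-6$, and $\f$ is a $\CP^1$-bundle.
\end{lemma}

\begin{proof}
A sphere contained in $\overline N$ is a holomorphic sphere in $X_0$. Since $TX_0$ is globally generated, it is Fredholm regular \cite[Lemma 3.3.1]{MS}. Every other sphere in $\M$ has an injective point mapped to $X\setminus\overline N$. So it is regular for a generic choice of $J$ on that set \cite[Chapter 3]{MS}. This gives the manifold structure, its canonical orientation and the dimension.

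If $\M$ were not compact, Gromov compactness would give a stable limit with at least two non-constant components. Each has area in $(0,1)$. None lies in $\Sigma$, where areas are integers. So the components have non-negative intersection numbers with $\Sigma$, and these add up to $1$. One component therefore misses $\Sigma$. It is a sphere in $W$ with area in $(0,1)$, which is excluded.
\end{proof}

We fix such a $J$. For $W=W_0$ we take $J=J_0$, so that $\M$ is the variety of lines on $X_0$. Define
\[
 \tau=\f_*\ev^*\colon H^j(X)\to H^{j-2}(\M),\qquad
 \Phi=\ev_*\f^*\tau\colon H^j(X)\to H^{j+2-2d}(X).
\]
By the projection formula,
\begin{equation}\label{eq:Phi}
 \int_X\Phi(b)\,b'=\int_\M\tau(b)\tau(b').
\end{equation}

\subsection{Counts that do not depend on the filling}

We write $|b|$ for the degree of a class $b$.

\begin{lemma}\label{lem:local}
Let $Z,Z'\in H^*(\Sigma)$ with $|Z|+|Z'|>2n-2$, and let $b_1,\dots,b_l\in H^*(X)$, where $l\geq0$. Then
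\[
 \int_\M\tau(i_*Z)\,\tau(i_*Z')\,\tau(b_1)\cdots\tau(b_l)
\]
depends only on $Z$, $Z'$ and the classes $i^*b_j$, and not on $W$. In particular, $i^*\Phi(i_*Z)$ is independent of $W$ for every $Z$.
\end{lemma}

\begin{proof}
By the degree assumption, the Poincar\'e duals of $Z$ and $Z'$ are carried by disjoint compact polyhedra $F,F'\subset\Sigma$. Then $i_*Z$ lifts to a class in $H^*(X,X\setminus F)=H^*(N,N\setminus F)$ which does not depend on $W$. Let $\M_F\subset\M$ be the compact set of spheres meeting $F$. Pulling back the lift and integrating over the fiber gives a lift of $\tau(i_*Z)$ to $H^*(\M,\M\setminus\M_F)$. The same holds for $Z'$. So the integrand lifts to $H^*(\M,\M\setminus(\M_F\cap\M_{F'}))$.

A sphere in $\M_F\cap\M_{F'}$ meets $\Sigma$ twice and hence lies in $\Sigma$. By excision, the integral can be computed on the open set $\mathcal V\subset\M$ of spheres contained in $N$. The oriented manifold $\mathcal V$ and the map $\ev\colon\f^{-1}(\mathcal V)\to N$ do not depend on $W$, and $b_j|_N$ is determined by $i^*b_j$. This proves the first claim.

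By \eqref{eq:Phi}, $\int_\Sigma i^*\Phi(i_*Z)\,Z'=\int_\M\tau(i_*Z)\tau(i_*Z')$. The relevant degrees satisfy $|Z|+|Z'|=2n+2d-6>2n-2$. The second claim now follows from Poincar\'e duality on $\Sigma$.
\end{proof}

We next record the counts that we need in the standard model.

\begin{lemma}\label{lem:model}
Let $W=W_0$. Then $1\in\Phi(\im i_*)$. Moreover:
\begin{enumerate}
\item If $B=S^n$, then $\Phi(\pt)=H$.
\item If $m\geq2$, there is a class $a_0\in\Phi(\im i_*)$ of degree $k$ which restricts to a generator of $H^k(W_0)$ and satisfies
\[
 \int_\M\tau(\pt)\tau(a_0)\tau(\theta_0)=\pm1 ,
\]
where $\theta_0\in H^n(X_0)$ is Poincar\'e dual to the zero section.
\end{enumerate}
\end{lemma}

\begin{proof}
The lines through a point of $Q^n$ sweep out the tangent hyperplane section once, so $\Phi(\pt)=H$. If $\ell\in\im i_*$ is dual to a line in $\Sigma$, then $\Phi(\ell)=1$ by \eqref{eq:Phi}.

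Let $m\geq2$. We use the small quantum product $*$ of $X_0$, with one variable $q$ of degree $n+k$. The coefficient of $q$ in $b*b'$ pairs with $b''$ to give $\int_\M\tau(b)\tau(b')\tau(b'')$. In particular, $\Phi(b)$ is the coefficient of $q$ in $H*b$. The quantum Chevalley formula \cite{FW,CMP1} gives the following.
\begin{itemize}
\item For $\CP^m\times\CP^m$ with hyperplane classes $H_1,H_2$, we have $\Phi(HH_1^{m-1})=1$ and $\Phi(H_1H_2^m)=H_1$.
\item For the Grassmannian, $\Phi(\sigma_{2m,1})=1$ and $\Phi(\sigma_{2m,3})=\sigma_2$.
\item For $E_6/P_1$, the Schubert classes are indexed by the weights of the $27$-dimensional representation. The map $\Phi$ adds the highest root whenever the sum is again a weight. The six weights so obtained form the $A_5$-chain that starts at the highest weight. So the image of $\Phi$ contains a Schubert class in each degree $0,2,\dots,10$.
\end{itemize}
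All classes of degree greater than $n$ lie in $\im i_*$, and so does $HH_1^{m-1}$. Hence $\Phi(\im i_*)$ contains $1$ and a Schubert class $a_0$ of degree $k$.

In each case $H^k(X_0)$ has a basis of two Schubert classes with sum $H^{k/2}$. Restriction to $H^k(W_0)\cong\Z$ kills $H^{k/2}$, and it is onto because $H^{k-1}(\Sigma)=0$. Thus $a_0$ restricts to a generator, and $\int\theta_0a_0^m=\pm1$.

Quantum multiplication by $\pt$ permutes the Schubert classes up to powers of $q$. This is immediate for $\CP^m\times\CP^m$, and is proved in \cite{CMP2} for minuscule spaces, which include the other two. For degree reasons, $\pt*a_0=q\sigma$ with $\sigma$ a Schubert class of degree $n$. By the classical Chevalley formula, the kernel of $H\smile\cdot$ on $H^n(X_0)$ is spanned by the alternating sum of the $m+1$ Schubert classes of degree $n$. The class $\theta_0$ is indivisible and lies in this kernel, so it equals that sum up to sign. Poincar\'e duality permutes the Schubert classes, and therefore $\int\sigma\theta_0=\pm1$.
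\end{proof}

Lemmas~\ref{lem:local} and~\ref{lem:model} immediately give the following for an arbitrary $W$.

\begin{proposition}\label{prop:counts}
The class $1\in H^0(X)$ lies in the image of $\Phi$. If $B=S^n$, then $i^*\Phi(\pt)=h$. If $m\geq2$, there is a class $a\in H^k(X)$ with $i^*a=i^*a_0$.
\end{proposition}

\section{Topology of symplectic fillings}\label{sec:top}

\subsection{The fundamental group}

\begin{proposition}\label{prop:pi1}
The filling $W$ is simply connected.
\end{proposition}

\begin{proof}
Let $\widetilde X\to X$ be the universal cover, and fix a lift $\widetilde\Sigma$ of the simply connected manifold $\Sigma$. For $u\in\widetilde\M$, the set $u^{-1}(\Sigma)$ is non-empty and connected. So $u$ has a unique lift that meets $\widetilde\Sigma$. This lift depends continuously on $u$, and hence $\ev$ factors through $\widetilde X$.

Since $1\in\im\Phi$, the class $[X]$ lies in the image of $\ev_*\colon H_{2n}(\U)\to H_{2n}(X)$. It therefore comes from $H_{2n}(\widetilde X)$, which forces the covering to have degree one. As $Y$ and $\Sigma$ are simply connected, van Kampen's theorem gives $\pi_1(W)\cong\pi_1(X)=1$.
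\end{proof}

\subsection{The intersection form}

In this subsection the coefficients are $\Z$ or a field, and all classes are homogeneous. Put
\[
 P=\ker\bigl(i^*\colon H^*(X)\to H^*(\Sigma)\bigr),\qquad
 (b,b')=\int_Xbb',\qquad \gamma=\tau(H^2)\in H^2(\M).
\]
The group $P$ is the image of $H^*(X,\Sigma)\cong H^*(W,Y)$, and $(\cdot,\cdot)$ pulls back to the intersection form of $W$. Note that $\pt\in P$. By the projection formula, $xz=0$ for $x\in P$ and $z\in\im i_*$. In particular $Hx=0$.

\begin{lemma}\label{lem:rules}
For $x,y\in P$ and $b,z\in H^*(X)$ we have
\begin{align}
 \tau(xb)&=\tau(x)\bigl(\tau(Hb)-\gamma\tau(b)\bigr),\label{eq:R1}\\
 \tau(xy)&=-\gamma\,\tau(x)\tau(y),\label{eq:R2}\\
 \tau(x)\tau(zb)&=\tau(x)\tau(z)\tau(Hb)\qquad\text{if }xz=0,\label{eq:R3}\\
 \tau(x)\tau(Hz)&=\gamma\,\tau(x)\tau(z)\qquad\qquad\text{if }xz=0.\label{eq:R4}
\end{align}
\end{lemma}

\begin{proof}
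The class $\eta=\ev^*H$ has degree one on each fiber of $\f$. We omit $\f^*$ from the notation. By the Leray--Hirsch theorem,
\[
 \ev^*b=\tau(b)\eta+\rho(b)
\]
for a unique $\rho(b)\in H^*(\M)$. Multiplying by $\eta$ and applying $\f_*$ shows that $\rho(b)=\tau(Hb)-\gamma\tau(b)$. Since $Hx=0$, this gives $\ev^*x=\tau(x)(\eta-\gamma)$. Multiply by $\ev^*b$ and apply $\f_*$ to get \eqref{eq:R1}. The case $b=y$ is \eqref{eq:R2}.

If $xz=0$, then \eqref{eq:R1} says that $\tau(x)\rho(z)=0$. Hence $\tau(x)\ev^*z=\tau(x)\tau(z)\eta$. Multiply by $\ev^*b$ and apply $\f_*$ to get \eqref{eq:R3}. The case $b=H$ is \eqref{eq:R4}.
\end{proof}

\begin{proposition}\label{prop:formS}
Let $B=S^n$. Over any field, the pairing on $P$ has rank at most one, and it vanishes on classes of degree different from $n$.
\end{proposition}

\begin{proof}
Let $\ell\in\im i_*$ be dual to a line in $\Sigma$. Then $H\ell=\pt$, and $\int_\M\tau(\pt)\tau(\ell)=1$ by Proposition~\ref{prop:counts}. For $z,w\in P$ with $|z|+|w|=2n$, the identities \eqref{eq:R4} and \eqref{eq:R2} give
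\begin{equation}\label{eq:three}
 \int_\M\tau(z)\tau(w)\tau(\pt)=\int_\M\gamma\,\tau(z)\tau(w)\tau(\ell)
 =-\int_\M\tau(zw)\tau(\ell)=-(z,w).
\end{equation}
We claim that
\begin{equation}\label{eq:four}
 \int_\M\gamma\,\tau(x)\tau(y)\tau(z)\tau(w)=(x,y)(z,w)
\end{equation}
for all $x,y,z,w\in P$ of total degree $4n$. If $|x|+|y|=2n$, then $\gamma\tau(x)\tau(y)=-(x,y)\tau(\pt)$ by \eqref{eq:R2}, and \eqref{eq:three} applies. Otherwise $xy$ or $zw$ has degree above $2n$. Then both sides vanish, the left one by \eqref{eq:R2}.

The left side of \eqref{eq:four} is graded symmetric, so
\[
 (x,y)(z,w)=\pm(x,z)(y,w).
\]
Suppose that $(x,y)=1$. Taking $z=x$ and $w=y$ shows that $(x,x)\neq0$, so $|x|=|y|=n$. For all $z,w\in P$ of degree $n$ we then have $(z,w)=(-1)^n(x,z)(y,w)$. This pairing has rank one.
\end{proof}

Now let $m\geq2$. Put $\chi=\chi(B)=m+1$, and fix $a$ as in Proposition~\ref{prop:counts}. By the Gysin sequence of $Y\to B$, the class $a^j|_Y$ generates $H^{jk}(Y)$ for $0\le j\leq m$. This group is $\Z$ for $j<m$ and $\Z/\chi$ for $j=m$.

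\begin{proposition}\label{prop:formP}
Let $m\geq2$. Over $\Z$ or any field, the pairing on $P$ vanishes on classes of degree different from $n$. For $x,y\in P$ of degree $n$,
\begin{equation}\label{eq:proj}
 (x,y)=\pm\chi\cdot(x,a^m)\int_\M\tau(\pt)\tau(a)\tau(y),
\end{equation}
with a sign that depends only on $B$.
\end{proposition}

\begin{proof}
Since $\chi a^m$ vanishes on $Y$, the Gysin sequence of $Y\to\Sigma$ gives $Z\in H^{n-2}(\Sigma;\Z)$ with $\chi\,i^*a_0^m=hZ$. Put $z=i_*Z$, so that $\chi Ha^m=Hz$. For $x\in P$, the identities \eqref{eq:R1} and \eqref{eq:R4} give
\[
 \chi\,\tau(xa^m)=\tau(x)\bigl(\tau(Hz)-\chi\gamma\,\tau(a^m)\bigr)
 =\gamma\,\tau(x)\bigl(\tau(z)-\chi\,\tau(a^m)\bigr).
\]
Let $y\in P$ with $|x|+|y|=2n$. Multiply by $\tau(y)\tau(a)$, integrate, and use \eqref{eq:R2}. The result is
\begin{equation}\label{eq:kappa}
 \chi\int_\M\tau(xa^m)\tau(y)\tau(a)=\kappa\cdot(x,y),
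 \qquad
 \kappa=\int_\M\tau(\pt)\tau(a)\bigl(\chi\,\tau(a^m)-\tau(z)\bigr)\in\Z .
\end{equation}

By \eqref{eq:R3}, $\tau(\pt)\tau(a^m)=\tau(\pt)\tau(a)\tau(Ha^{m-1})$. The classes $Ha^{m-1}$ and $z$ are images under $i_*$ of classes of positive degree, and $\pt$ is the image of the point class of $\Sigma$. So $\kappa$ is independent of $W$ by Lemma~\ref{lem:local}.

To find $\kappa$, apply \eqref{eq:kappa} to $W_0$ with $a=a_0$ and $x=y=\theta_0$. Here $\theta_0a_0^m=\pm\pt$ and $(\theta_0,\theta_0)=\pm\chi$. Lemma~\ref{lem:model}(2) then shows that $\kappa=\pm1$.

If $|x|>n$, then $xa^m=0$, and so $(x,y)=0$. The case $|x|<n$ follows by exchanging $x$ and $y$. If $|x|=n$, then \eqref{eq:kappa} is \eqref{eq:proj}.
\end{proof}

\subsection{Homology of the filling}

For a field $\F$, let $r(\F)$ be the rank of $H^*(W,Y;\F)\to H^*(W;\F)$. By Lefschetz duality, this is the rank of the pairing on $P$. By the two propositions above, $r(\F)\leq1$, and the image of this map lies in degree $n$. Duality and the exact sequence of the pair also show that the image of $H^*(W;\F)\to H^*(Y;\F)$ has half the total dimension and contains no nonzero class of degree $2n-1$. Hence
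\begin{equation}\label{eq:count}
 \dim H^*(W;\F)=r(\F)+\tfrac12\dim H^*(Y;\F).
\end{equation}
The left side is congruent to $\chi(W)$ modulo $2$, so its parity does not depend on $\F$.

\begin{proposition}\label{prop:homS}
If $B=S^n$, then $W$ is homotopy equivalent to $S^n$. For odd $n$, the map $H_n(Y)\to H_n(W)$ is an isomorphism.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:pi1}, it is enough to compute homology.

\emph{Let $n$ be even.} The nonzero groups $H^j(Y)$ are $\Z$, $\Z/2$, $\Z$, in degrees $0$, $n$, $2n-1$. If $\F$ has characteristic different from $2$, then $H^*(W;\F)$ lies in degrees $0$ and $n$, and $\dim H^n(W;\F)=r(\F)$.

Over $\F_2$, the image of $H^*(W)$ in $H^*(Y)$ is two-dimensional. It is closed under the Bockstein map, which sends $H^{n-1}(Y;\F_2)$ isomorphically to $H^n(Y;\F_2)$. So the image is $H^0\oplus H^n$. Thus $H^*(W;\F_2)$ also lies in degrees $0$ and $n$, and $\dim H^n(W;\F_2)=1+r(\F_2)$.

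It follows that $H_*(W)$ is free and lies in degrees $0$ and $n$. Its rank in degree $n$ equals both $r(\Q)\leq1$ and $1+r(\F_2)\geq1$.

\emph{Let $n$ be odd.} Now $Y$ has the cohomology groups of $S^{n-1}\times S^n$. The pairing in degree $n$ is skew-symmetric, so $r(\Q)=0$. By parity in \eqref{eq:count}, $r(\F)=0$ for every $\F$. Hence $H_*(W)$ is free of rank two, and $H^*(W;\F)\to H^*(Y;\F)$ is always injective. It remains to exclude the possibility that $W$ has the homology of $S^{n-1}$.

Suppose that it does, and work over $\Q$. Then $H^2(X,\Sigma)\cong H_{2n-2}(W)=0$, so $\Phi(\pt)=H$ by Proposition~\ref{prop:counts}. The even-dimensional quadric $\Sigma$ has a class $\beta\in H^{n-1}(\Sigma)$ with $h\beta=0$ and $\lambda=\int_\Sigma\beta^2\neq0$. Since $H^n(X,\Sigma)\cong H_n(W)=0$, we have $\beta=i^*b$ for some $b\in H^{n-1}(X)$.

Put $x=Hb$ and $z=H^{n-1}/2$. Then
\[
 x\in P,\qquad xb=\lambda\,\pt,\qquad Hz=\pt,\qquad xz=zb=0,\qquad \int_\M\tau(\pt)\tau(z)=1 .
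\]
Let $T=\int_\M\tau(\pt)\tau(b)\tau(x)$. By \eqref{eq:R1}, \eqref{eq:R3} and \eqref{eq:R4},
\[
 \lambda=\int_\M\tau(xb)\tau(z)
 =\int_\M\tau(x)\tau(zb)-\int_\M\tau(x)\tau(Hz)\tau(b)=-T .
\]
On the other hand, $\pt\cdot b=0$, so \eqref{eq:Phi} and \eqref{eq:R3} give
\[
 \lambda=\int_X\Phi(\pt)\,b^2=\int_\M\tau(\pt)\tau(b^2)=\int_\M\tau(\pt)\tau(b)\tau(Hb)=T .
\]
This contradicts $\lambda\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proj}(1)]
Simple connectivity is Proposition~\ref{prop:pi1}. If $\chi=0$ in $\F$, then $\dim H^*(Y;\F)=2m+2$, and $r(\F)=0$ by \eqref{eq:proj}. So $\dim H^*(W;\F)=m+1$. Such fields exist because $\chi>1$. For the other fields, $\dim H^*(Y;\F)=2m$, and parity in \eqref{eq:count} forces $r(\F)=1$. Hence $H^*(W)$ is free of rank $m+1$.

The classes $1,a,\dots,a^{m-1}$ restrict to generators of infinite cyclic groups on $Y$, and $r(\Q)=1$ accounts for one further class, in degree $n$. So $H^*(W)$ is $\Z$ in degrees $0,k,\dots,n$, and $a^j$ is a generator for $j<m$.

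Let $\theta\in P$ be the image of a generator of $H^n(W,Y)\cong\Z$. As $H^{n+1}(W,Y)\cong H_{n-1}(W)=0$, the cokernel of $H^n(W,Y)\to H^n(W)$ is $H^n(Y)=\Z/\chi$. Thus $(\theta,\theta)=\pm\chi$. Now \eqref{eq:proj} over $\Z$ gives $(\theta,a^m)=\pm1$, so $a^m$ generates $H^n(W)$.
\end{proof}

\subsection{Uniqueness of symplectic fillings}

We need two topological lemmas. In the first, $B$ is any closed connected manifold.

\begin{lemma}\label{lem:disk}
Let $\dim B=n\geq3$ and $|\pi_1(B)|\leq2$. Let $W$ be a compact $2n$-manifold with connected boundary and $\pi_1(\partial W)\cong\pi_1(W)$ under the inclusion. Let $f\colon B\to W$ be a homotopy equivalence.
\begin{enumerate}
\item The map $f$ is homotopic to an embedding into $\Int W$. If $\nu$ is the normal bundle of any such embedding, then $W$ is diffeomorphic to the disk bundle $D(\nu)$.
\item Suppose that $n$ is even, that $f^*TW$ is stably isomorphic to $TB\oplus TB$, and that $\nu$ has Euler number $\pm\chi(B)$. Then $W$ is diffeomorphic to $DT^*B$.
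\end{enumerate}
\end{lemma}

\begin{proof}
A $\pi_1$-surjective map from a closed connected $n$-manifold to a $2n$-manifold is homotopic to an embedding when $n\geq3$ \cite{Ha}. Let $C=W\setminus\Int D(\nu)$. As the codimension is at least $3$, both ends of $C$ have the same fundamental group as $C$. By excision and duality in the universal cover, $C$ is an $h$-cobordism. The Whitehead group vanishes, so $C$ is a product. This proves (1).

In (2), $\nu$ is stably isomorphic to $TB$. So $\nu\oplus\R\cong TB\oplus\R=:E$, and $\nu$ and $TB$ are the orthogonal complements of unit sections $s$ and $s_0$ of $E$. The only obstruction to a homotopy from $s$ to $s_0$ lies in $H^n(B;\Z_{w_1})\cong\Z$. Since $n$ is even, twice this obstruction is the difference of the Euler numbers, up to sign. Replacing $s$ by $-s$ reverses the sign of the Euler number of $s^\perp$. So $s$ or $-s$ is homotopic to $s_0$, and $\nu\cong TB$.
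\end{proof}

We return to our filling. For even $n$, we now know that $H^n(W,Y)\cong\Z$. The image $\theta\in P$ of a generator satisfies $(\theta,\theta)=\pm\chi(B)$, because $H^n(Y)=\Z/\chi(B)$. We write $\theta_0$ for the corresponding class of $W_0$.

\begin{lemma}\label{lem:sign}
Let $n=2s$. Then $(\theta,\theta)=(\theta_0,\theta_0)$. If all Chern numbers of $X$ and $X_0$ other than $c_n$ and $c_s^2$ agree, then these two agree as well.
\end{lemma}

\begin{proof}
The Euler characteristics, that is, the numbers $c_n$, agree because $H_*(W)\cong H_*(W_0)$. By Novikov additivity, the signatures of $X$ and $X_0$ differ by $0$ or $\pm2$, according as $(\theta,\theta)$ and $(\theta_0,\theta_0)$ have equal or opposite signs.

On a closed almost complex manifold of complex dimension $2s$, the signature is $\sum\chi^p$ and the Euler characteristic is $\sum(-1)^p\chi^p$. Here the $\chi^p$ are integers with $\chi^p=\chi^{2s-p}$ (see \cite{Hi}; integrality follows from the index theorem). So the signature is congruent modulo $4$ to $(-1)^s$ times the Euler characteristic. Hence the two signatures agree, and $(\theta,\theta)=(\theta_0,\theta_0)$.

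By the signature theorem, it remains to show that the coefficient $L_s$ of $c_s^2$ in the $L$-genus is nonzero. Write $\log(t/\tanh t)=\sum b_jt^j$. Then $b_j=0$ for odd $j$, and
\[
 b_{2j}=(-1)^{j-1}\frac{(4^j-2)\,\zeta(2j)}{j\,\pi^{2j}} .
\]
For the total Chern class $1+c_s$, the power sums of the Chern roots in degrees $s$ and $2s$ are $\pm sc_s$ and $sc_s^2$, and the others below $2s$ vanish. So $L_s=sb_{2s}+s^2b_s^2/2$. This is nonzero for odd $s$. For $s=2j$,
\[
 \pi^{4j}L_s=2(4^j-2)^2\zeta(2j)^2-(16^j-2)\,\zeta(4j).
\]
Thus $L_2=1/15$. For $j\geq2$ we have $2(4^j-2)^2>16^j-2$ and $\zeta(2j)^2>\zeta(4j)$, so $L_s>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spheres}]
\emph{Odd $n$.} We argue as in \cite{KZ}. By Proposition~\ref{prop:homS}, a section $S^n\to Y$ is a homotopy equivalence into $W$. Pushed into the collar, it is an embedding with normal bundle $T^*S^n$. Lemma~\ref{lem:disk}(1) gives $W\cong DT^*S^n$.

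\emph{Even $n=2s$.} We have $H^*(\Sigma;\Q)=\Q[h]/(h^n)$, and $H^*(X,\Sigma)$ lies in degrees $n$ and $2n$. So $c_j(X)$ is a rational multiple of $H^j$ for $0<j<n$, $j\neq s$. Every Chern number other than $c_n$ and $c_s^2$ has such a factor. It can therefore be evaluated on $\Sigma$, and it agrees with that of $X_0$.

Rationally, $c_s(X)=\mu H^s+t\theta$, where $\mu$ is determined by restriction to $\Sigma$, and $t=0$ for the quadric $X_0$. Since $H\theta=0$, we have $c_s^2[X]=2\mu^2+t^2(\theta,\theta)$. Lemma~\ref{lem:sign} gives $t=0$, and hence $c_s(W)=0$. Stable complex bundles over $S^{2s}$ are detected by $c_s$, so $TW$ is stably trivial. An embedded sphere generating $H_n(W)$ has normal Euler number $\pm2$. Lemma~\ref{lem:disk}(2) gives $W\cong DT^*S^n$.

\emph{The statement relative to the boundary.} By the Hurewicz theorem, $\pi_n(W,Y)\cong\Z$. This group surjects onto $\pi_{n-1}(Y)$, which is $\Z$ or $\Z/2$ and is generated by a fiber $F$ of $Y\to S^n$. By the Whitney trick, $F$ bounds an embedded disk $\Delta\subset W$ generating $H_n(W,Y)$. The complement $C$ of a regular neighborhood of $Y\cup\Delta$ is acyclic by duality. It is simply connected with simply connected boundary, so it is a ball. The same holds in $W_0$ for the cotangent fiber $\Delta_0$ bounded by $F$.

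Thus each of $W$ and $W_0$ is built from a collar of $Y$, an $n$-handle along $F$, and a ball. The two framings of $F$ differ by the normal bundle $\nu_S$ of the sphere $S=\Delta\cup\Delta_0$ in $V=W\cup_Y(-W_0)$. It suffices to prove that $\nu_S$ is trivial. The complex bundles $TW$ and $TW_0$ glue to a complex bundle $E$ that is stably isomorphic to $TV$.

Let $n$ be even. The core spheres of $W$ and $W_0$ form an orthogonal basis of $H_n(V;\Q)$, and $c_{n/2}(E)$ vanishes on both. So $\nu_S$ is stably trivial. By Lemma~\ref{lem:sign}, the core spheres have opposite self-intersection numbers in $V$, and $S$ has intersection number $\pm1$ with each. Hence $S\cdot S=0$, and $\nu_S$ is trivial.

Let $n$ be odd. Then $E|_S$ is stably trivial, so $\nu_S$ is trivial or isomorphic to $TS^n$. In the second case, $V\setminus\Int C$ is the plumbing of two copies of $DTS^n$. Its boundary, the Kervaire sphere, is then standard. By \cite{Br,HHR}, this forces $n\in\{3,7,15,31,63\}$. For $n=3$ and $n=7$, the bundle $TS^n$ is trivial.
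\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proj}(2)]
By part (1), $W$ has the homotopy type of a $2m$-dimensional complex, and $a$ defines a homotopy equivalence $W\to\CP^m$. Let $f$ be its inverse. Lemma~\ref{lem:disk}(1) gives $W\cong D(\nu)$, and $\nu$ has Euler number $\pm\chi$.

Let $L$ be the line bundle on $W$ with $c_1(L)=a$, and put
\[
 \delta=[TW]+2-(m+1)([L]+[\overline L])\in K^0(W).
\]
By Lemma~\ref{lem:disk}(2), it suffices to show that the real class underlying $\delta$ vanishes. Since $TW|_Y$ is the pull-back of $TB\otimes\C$, the class $\delta$ comes from $K^0(W,Y)$. The space $W/Y$ is $(n-1)$-connected, so the Chern character of a relative class starts with an integral class in degree $n$. Hence $\ch(\delta)\in\chi\Z\cdot a^m$. Therefore $f^*\delta$ is $\chi$ times a class pulled back along the collapsing map $\CP^m\to S^{2m}$.

If $m$ is odd, then $\chi$ is even and $\widetilde{KO}(S^{2m})$ has order at most $2$. This finishes the proof in that case.

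Let $m=2$. We show that $c_2(W)=-3a^2$, which gives $\delta=0$. Since $H^2(X,\Sigma)=0$, we have $c_1(X)=3H$. So characteristic numbers containing $c_1$ can be evaluated on $\Sigma$. Lemma~\ref{lem:sign} gives $(\theta,\theta)=3$ and $c_2^2[X]=c_2^2[X_0]$. Choose the sign of $\theta$ so that $(\theta,a^2)=1$, and likewise for $\theta_0$.

Every $b\in H^4(X;\Q)$ has the form $i_*Z+t\theta$. The class $Z$ is determined by $hZ=i^*b$, by the hard Lefschetz theorem on $\Sigma$. Hence
\[
 (b,b')-\tfrac13(b,\theta)(b',\theta)
\]
depends only on $i^*b$ and $i^*b'$. It follows that $\int_Xa^4=\int_{X_0}a_0^4$. As $(c_2(X_0),\theta_0)=-3$, it also follows that $(c_2(X),\theta)=\pm3$. If the sign were positive, $(c_2(X),a^2)$ would exceed its value on $X_0$ by $2$. The Riemann--Roch number
\[
 \int_X(e^a-1)\td(X)=\frac1{24}\int_X\bigl(a^4+2a^3c_1+a^2(c_1^2+c_2)+ac_1c_2\bigr)
\]
would then exceed its value on $X_0$ by $1/12$. Both numbers are integers, so this is impossible.
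\end{proof}

\section{Applications}\label{sec:app}

\subsection{Real projective spaces}

Let $n\geq3$ and let $W$ be a Liouville filling of $ST^*\RP^n$. Zhou \cite[Theorem F]{Zh} proves that $\pi_1(\partial W)\to\pi_1(W)$ is an isomorphism. He also proves that $[TW]+1=(n+1)[L]$ in $K^0(W)$, where $c_1(L)$ is the nonzero element of $H^2(W)\cong\Z/2$, and that $W\cong DT^*\RP^n$ for odd $n$. The next theorem relies on these results; no other proof in this paper does.

\begin{theorem}
For every $n\geq3$, each Liouville filling $W$ of $(ST^*\RP^n,\xi_{\can})$ is diffeomorphic to $DT^*\RP^n$.
\end{theorem}

\begin{proof}
We may assume that $n$ is even. The double cover $\widetilde W$ is a Liouville filling of $ST^*S^n$, so it is diffeomorphic to $DT^*S^n$ by Theorem~\ref{thm:spheres}. By the Lefschetz fixed point theorem, the deck transformation acts by $-1$ on $\pi_n(W)\cong\Z$.

The first $k$-invariant of $W$ lies in $H^{n+1}(\Z/2;\Z^-)\cong\Z/2$. It is the Euler class of the spherical fibration $W\to\RP^\infty$. It is nonzero, since otherwise the Gysin sequence would give $W$ cohomology in arbitrarily high degrees. So $W$ and $\RP^n$ have the same $n$-th Postnikov stage. This gives a map $f\colon\RP^n\to W$ inducing isomorphisms on $\pi_1$ and $\pi_n$. It is an equivalence on universal covers, and hence a homotopy equivalence.

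By Zhou's formula, $f^*TW$ is stably isomorphic to $T\RP^n\oplus T\RP^n$. The normal bundle in Lemma~\ref{lem:disk} has Euler number $\pm2$ on the double cover, and so $\pm1$ on $\RP^n$. Lemma~\ref{lem:disk}(2) completes the proof.
\end{proof}

\subsection{Symplectic cobordisms}

Let $\Lambda_\ell$ be the contact link of the singularity $z_0^{\ell+1}+z_1^2+\dots+z_n^2$ in $\C^{n+1}$. Then $\Lambda_1$ is contactomorphic to $ST^*S^n$. For odd $n$ and odd $\ell$, the following is proved in \cite{KO}.

\begin{theorem}
For $n\geq3$ and $\ell\geq2$, there is no exact symplectic cobordism with negative end $\Lambda_\ell$ and positive end $\Lambda_1$.
\end{theorem}

\begin{proof}
Gluing the Milnor fiber to such a cobordism would give an exact filling $W$ of $ST^*S^n$. The Milnor fiber contains two vanishing spheres that meet transversely once. Their intersection matrix has determinant $3$ for even $n$ and $1$ for odd $n$. So $H_n(W)$ would have rank at least $2$, contrary to Theorem~\ref{thm:spheres}.
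\end{proof}

\subsection{Closed symplectic manifolds containing a quadric}

Give $Q^{n-1}$ the Fubini--Study form for which lines have area $1$. The case $n=3$ of the next theorem, where $\Theta$ is necessarily standard, is due to Kwon--Oba \cite{KO}.

\begin{theorem}
Let $n\geq3$ and let $(M,\Omega)$ be a closed connected symplectic $2n$-manifold. Suppose that $[\Omega]$ is Poincar\'e dual to a symplectic submanifold $\Sigma$ that is symplectomorphic to $Q^{n-1}$. Then $M\setminus\Sigma$ is diffeomorphic to $T^*S^n$. If $n\notin\{15,31,63\}$, then $M$ is diffeomorphic to $Q^n\,\#\,\Theta$ for a homotopy sphere $\Theta$, and in particular it is homeomorphic to $Q^n$.
\end{theorem}

\begin{proof}
The normal bundle of $\Sigma$ has first Chern class $[\Omega|_\Sigma]$. By the symplectic neighborhood theorem, $\Sigma$ has the same neighborhood in $M$ as in $Q^n$. The complement $W$ of a small open tubular neighborhood is a filling of $ST^*S^n$ on which $[\Omega]$ vanishes. Theorem~\ref{thm:spheres} gives the first claim. Its relative statement gives the second, on extending the diffeomorphism by the identity of the neighborhood.
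\end{proof}

\end{document}
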